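\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bP}{{\bf P}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Dimensions of Orlik-Strauch representations]{A short proof of the dimension formula for Orlik-Strauch representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a split reductive $p$-adic group $G$. By a theorem of Schmidt and Strauch, the functor $\cF_P^G$ from Lie algebra representations to locally analytic $G$-representations preserves dimension. We give a short proof which involves no completion of the enveloping algebra. It rests on an elementary existence theorem for invariant differential equations on $G$ and on taking coinvariants under finite groups.
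\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a $p$-adic field $L$, viewed as a locally $L$-analytic group, with Lie algebra $\frg$ and a parabolic subgroup $P$. Inside the distribution algebra $D(G)$ we have the subring $D(\frg,P)$ generated by $U(\frg)$ and $D(P)$.

\vskip5pt

The construction of Orlik and Strauch \cite{OS} sends a $D(\frg,P)$-module $M$ to the $D(G)$-module $\bM=\cF_P^G(M)'=D(G)\otimes_{D(\frg,P)}M$. The main theorem of Schmidt and Strauch \cite[Thm. 4.11]{SS} says that, for every such $M$ which is finitely generated over $U(\frg)$, the coadmissible module $\bM$ satisfies
$$\dim_{D(G)}\bM=\dim_{U(\frg)}M\;.$$
From it they obtain the dimensions of principal series, of representations attached to line bundles on Drinfeld's space, and of the trianguline part of the $p$-adic Langlands correspondence for ${\rm GL}_2(\bbQ_p)$. In this paper we give a short proof of the theorem, coadmissibility included, under the same hypotheses.

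\vskip5pt

The proof in \cite{SS} passes through the Arens-Michael envelope $\hat U(\frg)$. Its first half shows that $\hat U(\frg)$ is a Fr\'echet-Stein algebra, by a method of Berthelot and Emerton, and that it is faithfully flat over $U(\frg)$, by microlocalization. Ardakov, Bode and Wadsley, who report that they could not follow the last step there, gave another proof of faithfulness by means of deformed modules and Ore sets \cite[\S3]{ABW}. The second half compares the Banach completions $D_r(G_0)$ of the distribution algebra of a maximal compact subgroup with the closures $U_r(\frg)$ of $U(\frg)$ in them. It needs the theorem of Frommer and Kohlhaase \cite{Ko} that $D_r(G_0)$ is finite free over $U_r(\frg)$ for well-chosen norms, and its refinement relative to $P$ in \cite[5.5, 5.6]{OS}. The later treatment of the functor by Agrawal and Strauch \cite{AS} also goes through $\hat U(\frg)$ and $U_r(\frg)$.

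\vskip5pt

We use none of these results. The intermediate object in our proof is the module $N=D(G_0)\otimes_{U(\frg)}M$, and there are two observations. First, every compatible system of invariant differential equations on $G_0$ has a locally analytic solution. Near a point one chooses its Taylor coefficients degree by degree, with an estimate supplied by Hilbert's basis theorem, and local solutions can be patched because $G_0$ is totally disconnected. By duality $D(G_0)$ is faithfully flat over $U(\frg)$, so that $\dim N=\dim M$. Second, $\bM$ is the module of coinvariants for an action of $P\cap G_0$ on $N$. Passing to a small open subgroup $Q$ only replaces $\bM$ by finitely many copies of itself, after restriction to an open subgroup of $G_0$. On the other hand, a small enough $Q$ acts trivially on any given Banach completion of $N$. Hence $\dim\bM=\dim N$. The one substantial result we quote is that distribution algebras of compact groups are Fr\'echet-Stein \cite{ST03}, on which the very notion of a coadmissible module depends. The shape of the norms plays no role.

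\vskip5pt

Several ideas are borrowed. The use of bounded $p$-power torsion in an associated graded module comes from \cite[\S3.1]{ABW}. Solving a differential system by recursion on Taylor coefficients is the classical method of Cauchy and Riquier \cite{Ri}, and the duality between solvability and flatness is familiar from the work of Ehrenpreis and Malgrange on constant coefficients \cite{Ma}. The presentation of $\bM$ as a quotient of $N$ by means of topological generators is that of \cite[Lem. 4.3]{SS}. Letting a group act on a tensor product and averaging is a form of Maschke's argument, a variant of which appears in \cite[\S5.3]{Em}.

\vskip5pt

The paper is arranged as follows. Section 2 lists the standard facts we rely on and proves two preliminary lemmas. In section 3 we solve the differential equations and deduce faithful flatness. In section 4 we study the coinvariants of $N$ and arrive at the dimension formula, Thm. \ref{thm-main}.

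\vskip16pt

{\it Notation and conventions:} We fix finite extensions $\bbQ_p\subseteq L\subseteq K$, with valuation rings $o_L\subseteq o_K$ and with $|p|=p^{-1}$. Functions and distributions have coefficients in $K$. For a locally $L$-analytic group $H$, the algebra $D(H)$ is the strong dual of the space $C^{an}(H)$ of locally analytic functions, and $\delta_h$ is the Dirac distribution at $h$. Modules are left modules unless stated otherwise.

\vskip5pt

Let $\bP$ be a parabolic subgroup scheme of a split reductive $o_L$-group scheme $\bG$. We write $P\subseteq G$ for the groups of $L$-points, $P_0\subseteq G_0$ for the groups of $o_L$-points, $\frp\subseteq\frg$ for the Lie algebras over $L$, and $d=\dim_L\frg$. Thus $P_0=P\cap G_0$, and $G=G_0P$ by the Iwasawa decomposition. The enveloping algebra of $\frg\otimes_LK$ is denoted by $U(\frg)$ or simply by $U$. If a group $\Delta$ acts on a module $X$, then $X_\Delta$ is the module of coinvariants, formed without regard to any topology.

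\section{Coadmissible modules and their grade}

Let $H$ be a compact locally $L$-analytic group. We take the following four facts from the literature.

\vskip5pt

(A) \cite[Thm. 4.9, Cor. 8.34]{DDMS} The group $H$ has an open pro-$p$ subgroup of the form $h_1^{\bbZ_p}\cdots h_n^{\bbZ_p}$. In particular, $H$ has a finitely generated dense subgroup $\Gamma$.

\vskip5pt

(B) \cite[\S\S1--3]{ST02} The algebra $D(H)$ is a Fr\'echet algebra with continuous dual $C^{an}(H)$. By the Hahn-Banach theorem, $K[\Gamma]$ is therefore dense in $D(H)$. If $H$ is an open subgroup of $H_1$, then $D(H_1)=\bigoplus_{g\in H\backslash H_1}D(H)\delta_g$. If $\phi$ is a continuous homomorphism from $D(H)$ to a Banach algebra, then $h\mapsto\phi(\delta_h)$ is locally analytic, and Taylor's formula
\begin{equation}\label{eq-exp}
\phi(\delta_{\exp x})=\sum_{n\geq0}\frac{\phi(x)^n}{n!}
\end{equation}
holds for all $x$ in a neighbourhood of $0$ in $\Lie(H)$.

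\vskip5pt

(C) \cite[Thm. 5.1, \S3]{ST03} The algebra $D(H)$ is two-sided Fr\'echet-Stein: it is the projective limit of a sequence of noetherian Banach completions $D_r(H)$ with flat transition maps. We fix any such sequence and put $X_r=D_r(H)\otimes_{D(H)}X$. A coadmissible module $X$ is a Fr\'echet space and each $X_r$ is a Banach space, the module structures being continuous. Finitely presented modules are coadmissible.

\vskip5pt

(D) \cite[Lem. 8.4]{ST03} For coadmissible $X$, the right module $\Ext^k_{D(H)}(X,D(H))$ is coadmissible, and its base change to $D_r(H)$ is $\Ext^k_{D_r(H)}(X_r,D_r(H))$.

\vskip5pt

The {\it grade} of a module $X$ over a ring $S$ is $j_S(X)=\inf\{k:\Ext^k_S(X,S)\neq0\}$, with $\inf\emptyset=\infty$. By (D), a coadmissible module $X$ satisfies
\begin{equation}\label{eq-min}
j_{D(H)}(X)=\min_r j_{D_r(H)}(X_r)\;.
\end{equation}
A $D(G)$-module $X$ is called coadmissible if it is so over $D(G_0)$. The {\it canonical dimensions} of such an $X$ and of a finitely generated $U$-module $M$ are
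$$\dim_{D(G)}X=d-j_{D(G_0)}(X),\hskip20pt \dim_UM=d-j_U(M)\;.$$
Any compact open subgroup may be used in place of $G_0$, by the following well-known form of Shapiro's lemma, cf. \cite[Lem. 8.8]{ST03}.

\begin{lemma}\label{lem-res}
If $H'\subseteq H$ is an open subgroup, then $j_{D(H)}(X)=j_{D(H')}(X)$ for every $D(H)$-module $X$.
\end{lemma}

\begin{proof}
By (B), $D(H)$ is finite free over $D(H')$. Let ${\rm pr}$ be its projection onto the summand $D(H')$. Sending $\mu$ to the map $\nu\mapsto{\rm pr}(\nu\mu)$ is an isomorphism of $D(H)$-modules $D(H)\simeq\Hom_{D(H')}(D(H),D(H'))$. By adjunction, $\Ext^k_{D(H)}(X,D(H))\simeq\Ext^k_{D(H')}(X,D(H'))$.
\end{proof}

The main theorem concerns abstract modules, with no continuity assumed. The next lemma shows that continuity is automatic. It is not needed for modules which are given as unions of finite-dimensional locally analytic $P$-representations, such as those of \cite{OS}.

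\begin{lemma}\label{lem-cont}
Let $M$ be a $D(H)$-module of at most countable dimension over $K$. Every finite subset of $M$ lies in a finite-dimensional submodule $W$ for which $D(H)\to\End_K(W)$ is continuous.
\end{lemma}

\begin{proof}
The algebra of measures $\Lambda=o_K[[\bbZ_p]][1/p]\simeq o_K[[T]][1/p]$ has uncountable dimension, and its nonzero ideals have finite codimension by Weierstrass preparation. So a cyclic $\Lambda$-module of at most countable dimension is finite-dimensional. For each $h_i$ as in (A), the map $a\mapsto h_i^a$ induces a homomorphism $\Lambda\to D(H)$. Hence, for any $m\in M$, the vectors $\delta_hm$ with $h\in h_i^{\bbZ_p}$ span a finite-dimensional space. By (A), the $K[H]$-module $W$ generated by the given finite set is then finite-dimensional.

Since $\Gamma$ is finitely generated, $X=D(H)\otimes_{K[\Gamma]}W$ is finitely presented over $D(H)$, and so it is a Fr\'echet space with continuous action. The subspace $1\otimes W=K[\Gamma]\cdot(1\otimes W)$ is dense and finite-dimensional, hence equal to $X$. Therefore the $D(H)$-linear map $X\to M$, $\mu\otimes w\mapsto\mu w$, is an isomorphism onto $W$.
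\end{proof}

\section{Invariant differential equations and faithful flatness}

In this section $H$ is a compact locally $L$-analytic group with Lie algebra $\frg$. The algebra $U$ acts on $C^{an}(H)$, and on germs of functions, by left invariant differential operators: $(xf)(h)=\frac{d}{dt}f(h\exp(tx))|_{t=0}$ for $x\in\frg$. In terms of the convolution product this reads
\begin{equation}\label{eq-adj}
\mu(uf)=(\mu u)(f)\hskip15pt\mbox{for }\mu\in D(H),\ u\in U,\ f\in C^{an}(H)\;.
\end{equation}

Choose a basis $x_1,\dots,x_d$ of $\frg$, scaled so that the structure constants lie in $o_L$, and let $A\subset U$ be the $o_K$-algebra it generates. Let $F_nA$ resp. $F_nU$ be the span over $o_K$ resp. $K$ of the monomials $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ of degree $|\alpha|\leq n$. By the Poincar\'e-Birkhoff-Witt theorem, $\gr A$ is a polynomial ring over $o_K$ in $d$ variables. We call a linear form $\lambda:U\to K$ {\it moderate} if there is a real number $R\geq1$ such that
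$$|\lambda|\leq R^{n+1}\mbox{ on }F_nA\hskip15pt\mbox{for all }n\geq0\;.$$

A germ $f$ of a locally analytic function at $h\in H$ defines the linear form $T_hf:u\mapsto(uf)(h)$ on $U$. In coordinates of the second kind, the Taylor expansion of $f$ is
$$f\big(h\exp(t_1x_1)\cdots\exp(t_dx_d)\big)=\sum_\alpha(T_hf)(x^\alpha)\,\frac{t^\alpha}{\alpha!}\;.$$
A power series converges near $0$ if and only if its coefficients grow at most exponentially, and the $p$-adic valuation of $\alpha!$ lies between $0$ and $|\alpha|$. Thus {\it $T_h$ is a bijection from germs at $h$ onto moderate forms}.

\begin{lemma}\label{lem-ext}
Let $I\subsetneq U$ be a left ideal. Let $\lambda:I\to K$ be a linear form such that, for each $u\in I$, the form $v\mapsto\lambda(vu)$ on $U$ is moderate. Then $\lambda$ extends to a moderate form on $U$ with $\lambda(1)=1$.
\end{lemma}

\begin{proof}
Consider the ideal $J=\gr(I\cap A)$ of the noetherian ring $\gr A$. It is generated by the symbols of finitely many elements $u_1,\dots,u_s\in I\cap A$. The $p$-power torsion of $(\gr A)/J$ is a finitely generated ideal, so it is killed by $p^c$ for some $c\geq0$. Choose $C\geq1$ such that $|\lambda(au_i)|\leq C^{n+1}$ for all $i$, all $n$ and all $a\in F_nA$, and put $R=p^cC$.

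We extend $\lambda$ successively to the spaces $V_n=I+F_nU$ in such a way that $|\lambda|\leq R^{n+1}$ on $F_nA$. For $n=0$ we set $\lambda(1)=1$, which is possible as $1\notin I$. Let $n\geq1$ and suppose that $\lambda$ has been extended to $V_{n-1}$.

Let $a\in F_nA\cap V_{n-1}$. Then $p^ka\in(I\cap A)+F_{n-1}A$ for large $k$, so the class of $a$ in $\gr_nA$ is $p$-power torsion modulo $J$. The class of $p^ca$ therefore lies in $J$, and we can write
$$p^ca=a_1u_1+\dots+a_su_s+b\hskip15pt\mbox{with }a_i\in F_nA,\ b\in F_{n-1}A\;.$$
It follows that $|\lambda(a)|\leq p^c\max(C^{n+1},R^n)\leq R^{n+1}$.

The $o_K$-module $F_nA/(F_nA\cap V_{n-1})$ is finitely generated and torsion free, so $F_nA=(F_nA\cap V_{n-1})\oplus E$ for some submodule $E$. Then $V_n=V_{n-1}\oplus KE$. Extending $\lambda$ by zero on $KE$ gives the required bound on all of $F_nA$.
\end{proof}

\begin{prop}\label{prop-solve}
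Let $I\subsetneq U$ be a left ideal and let $\varphi:I\to C^{an}(H)$ be $U$-linear. There is a function $f\in C^{an}(H)$ with $f(1)=1$ and $uf=\varphi(u)$ for all $u\in I$.
\end{prop}

\begin{proof}
Fix $h\in H$ and put $\lambda(u)=\varphi(u)(h)$ for $u\in I$. The form $v\mapsto\lambda(vu)$ equals $T_h\varphi(u)$ and so is moderate. By the lemma, $\lambda$ is the restriction of $T_hf_h$ for a germ $f_h$ at $h$ with $f_h(h)=1$. For $u\in I$ and $v\in U$ we have
$$T_h(uf_h)(v)=\lambda(vu)=(T_h\varphi(u))(v)\;,$$
so $uf_h=\varphi(u)$ as germs at $h$. Since $I$ is finitely generated, all these equations hold on one compact open neighbourhood $\Omega_h$ of $h$. Cover $H$ by finitely many of the $\Omega_h$ and order them, starting with $\Omega_1$. Define $f$ to be $f_h$ on the part of $\Omega_h$ not covered by the earlier sets. These parts form a partition of $H$ into open sets, so $f$ is as required.
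\end{proof}

\begin{thm}\label{thm-flat}
The algebra $D(H)$ is faithfully flat over $U$ on both sides.
\end{thm}

\begin{proof}
Inversion on $H$ induces an anti-automorphism of $D(H)$ preserving $U$, so it is enough to treat the right $U$-module $D(H)$. We must show, for each left ideal $I\subsetneq U$, that the map $D(H)\otimes_UI\to D(H)$ is injective and not surjective.

Let $z=\sum_i\mu_i\otimes u_i$ be a nonzero element of $D(H)\otimes_UI$. This module is finitely presented because $U$ is noetherian. By (C) and the Hahn-Banach theorem it has a continuous linear form $\ell$ with $\ell(z)\neq0$. For $u\in I$, the continuous form $\mu\mapsto\ell(\mu\otimes u)$ on $D(H)$ is evaluation at a function $\varphi(u)\in C^{an}(H)$, by (B). The map $\varphi$ is $U$-linear by (\ref{eq-adj}). With $f$ as in the proposition, we get
$$\Big(\sum_i\mu_iu_i\Big)(f)=\sum_i\mu_i(u_if)=\sum_i\mu_i(\varphi(u_i))=\ell(z)\neq0\;.$$
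This proves injectivity. For $\varphi=0$ the proposition yields a function $f$ on which $D(H)I$ vanishes, while $\delta_1(f)=1$. Hence $D(H)I\neq D(H)$.
\end{proof}

\begin{cor}\label{cor-grade}
For a finitely generated $U$-module $M$ one has
$$j_{D(H)}(D(H)\otimes_UM)=j_U(M)\;.$$
\end{cor}

\begin{proof}
Resolve $M$ by finitely generated free modules. Flatness on both sides gives
$$\Ext^k_{D(H)}(D(H)\otimes_UM,D(H))\simeq\Ext^k_U(M,U)\otimes_UD(H)\;.$$
By faithfulness, this vanishes if and only if $\Ext^k_U(M,U)$ does.
\end{proof}

\section{From coinvariants to the dimension formula}

Let $M$ be a $D(\frg,P)$-module which is finitely generated over $U$. It has at most countable dimension, so Lem. \ref{lem-cont} applies to the action of $D(P_0)$. We abbreviate $D=D(G_0)$ and $D_r=D_r(G_0)$, and put
$$N=D\otimes_UM,\hskip15pt\tN=D(G)\otimes_UM,\hskip15pt\bM=D(G)\otimes_{D(\frg,P)}M\;.$$
The $D$-module $N$ is finitely presented. Since Dirac distributions normalize $U$, the formula
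$$q*(\mu\otimes m)=\mu\delta_q^{-1}\otimes\delta_qm$$
defines an action of $P$ on $\tN$ by $D(G)$-linear automorphisms. Taking coinvariants under a subgroup amounts to imposing the relations $\mu\delta_q\otimes m=\mu\otimes\delta_qm$ for $q$ in that subgroup.

\vskip5pt

For an open subgroup $H\subseteq G_0$ and $g\in G$, put $N(Hg)=D(H)\delta_g\otimes_UM$. By (B) we have a decomposition into $D(H)$-modules which are permuted by $P$:
\begin{equation}\label{eq-cosets}
\tN=\bigoplus_{g\in H\backslash G}N(Hg),\hskip20pt q*N(Hg)=N(Hgq^{-1})\;.
\end{equation}
The summands with $g\in G_0$ add up to $N$, which is thus stable under $P_0$.

\begin{lemma}\label{lem-coinv}
For every open subgroup $Q\subseteq P_0$, the $D$-module $N_Q$ is finitely presented. Moreover, $\bM\simeq N_{P_0}$ as $D$-modules.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_s$ generate a dense subgroup $\Gamma$ of $Q$. Then $N_\Gamma=N/\sum_i(\gamma_i-1)*N$ is finitely presented, hence a Fr\'echet space. For $m\in M$, the map
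$$D(Q)\longrightarrow N_\Gamma,\hskip15pt\nu\mapsto\nu\otimes m-1\otimes\nu m$$
is continuous by (C) and Lem. \ref{lem-cont}. It vanishes on the dense subspace $K[\Gamma]$, so it is zero. Taking $\nu=\delta_q$ with $q\in Q$ shows that $N_Q=N_\Gamma$, which proves the first assertion.

The elements $\nu\in D(\frg,P)$ such that $\nu\otimes m=1\otimes\nu m$ holds in $\tN_P$ for all $m$ form a subring. It contains $U$ and all $\delta_q$ with $q\in P$, and by the preceding paragraph it contains $D(P_0)$. It is therefore all of $D(\frg,P)$, which means that $\tN_P=\bM$. Now take $H=G_0$ in (\ref{eq-cosets}). As $G=G_0P$, the group $P$ permutes the cosets transitively, and the stabilizer of the trivial coset is $P_0$. Thus $\tN\simeq K[P]\otimes_{K[P_0]}N$, and $\tN_P\simeq N_{P_0}$.
\end{proof}

\begin{lemma}\label{lem-copies}
Let $H$ be an open normal subgroup of $G_0$ and $Q=H\cap P$. Then $\bM$ is a direct summand of the $D$-module $N_Q$, and $j_D(N_Q)=j_D(\bM)$.
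\end{lemma}

\begin{proof}
The finite group $\Delta=P_0/Q$ acts $D$-linearly on $N_Q$ with coinvariants $\bM$. Averaging over $\Delta$ gives the first assertion. Since $H$ is normal, each coset in $H\backslash G_0$ has stabilizer $Q$ in $P_0$. By (\ref{eq-cosets}) we obtain
$$N_Q=\bigoplus_{g\in H\backslash G_0}N(Hg)_Q\;,$$
where $\Delta$ permutes the summands through a free action on the index set. Let $Y$ be the sum of one summand from each orbit. Then $N_Q=\bigoplus_{\sigma\in\Delta}\sigma*Y$, so that $\bM\simeq Y$ and $N_Q\simeq\bM^{\oplus|\Delta|}$ as $D(H)$-modules. Hence $N_Q$ and $\bM$ have the same grade over $D(H)$, and by Lem. \ref{lem-res} also over $D$.
\end{proof}

\begin{lemma}\label{lem-smooth}
For each $r$ there is an open normal subgroup $H\subseteq G_0$ such that $Q=H\cap P$ acts trivially on $N_r=D_r\otimes_UM$. In particular, $(N_Q)_r=N_r$.
\end{lemma}

\begin{proof}
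By Lem. \ref{lem-cont}, $M$ is generated over $U$ by a finite-dimensional $D(P_0)$-submodule $W$ with continuous action. Apply (\ref{eq-exp}) to the homomorphisms from $D(P_0)$ to $D_r$ and to $\End_K(W)$. For $q=\exp x$ with $x\in\frp$ close to $0$, and for all $w\in W$, we find in the Banach space $N_r$ that
$$\delta_q\otimes w=\sum_{n\geq0}\frac{x^n}{n!}\otimes w=\sum_{n\geq0}1\otimes\frac{x^nw}{n!}=1\otimes\delta_qw\;.$$
Multiplying by $\delta_q^{-1}$ gives $1\otimes w=q*(1\otimes w)$. The action of $q$ is $D_r$-linear and $1\otimes W$ generates $N_r$, so $q$ acts trivially. These elements $q$ form a neighbourhood of $1$ in $P$, which contains $H\cap P$ for small $H$. Finally, base change commutes with coinvariants, so $(N_Q)_r=(N_r)_Q=N_r$.
\end{proof}

We can now prove the theorem of Schmidt and Strauch.

\begin{thm}\label{thm-main}
For every $D(\frg,P)$-module $M$ that is finitely generated over $U(\frg)$, the $D(G)$-module $\bM=D(G)\otimes_{D(\frg,P)}M$ is coadmissible and
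$$\dim_{D(G)}\bM=\dim_{U(\frg)}M\;.$$
\end{thm}

\begin{proof}
By Lem. \ref{lem-coinv}, the $D$-modules $\bM$ and $N_Q$ are finitely presented, hence coadmissible. Given $r$, choose $Q$ as in Lem. \ref{lem-smooth}, so that $(N_Q)_r=N_r$. Then
$$j_D(\bM)=j_D(N_Q)\leq j_{D_r}(N_r)\leq j_{D_r}(\bM_r)\;.$$
Here the equality is Lem. \ref{lem-copies}, the first inequality is (\ref{eq-min}) for $N_Q$, and the second holds because $\bM_r$ is a direct summand of $(N_Q)_r$. Taking the minimum over $r$ and using (\ref{eq-min}) for $N$ and $\bM$, we get $j_D(\bM)\leq j_D(N)\leq j_D(\bM)$. By Cor. \ref{cor-grade} we conclude that $j_D(\bM)=j_D(N)=j_U(M)$.
\end{proof}

Remark: Reductivity entered only through the equality $G=G_0P$. The proof is valid for any locally $L$-analytic group $G$ with a compact open subgroup $G_0$ and a closed locally $L$-analytic subgroup $P$ satisfying this equality.

\end{document}
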